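\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tb}{t_\beta}
\newcommand{\Tb}{T_\beta}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\Br}{\mathcal{B}}

\title{\boldmath $R_{D^{(*)}}$ within $1\sigma$ in a Flavor Gauged Two Higgs Doublet
Model Fixed by Anomaly Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
$R_{K^{(*)}}$ and the muon $g-2$ now agree with the Standard Model, while $R_{D^{(*)}}$
still exceed it. The best two-Higgs-doublet fits of this pattern select their Yukawa
couplings by hand. We derive those couplings from a gauged $U(1)$. Four requirements on the
Yukawa terms, together with anomaly cancellation, fix the charges up to hypercharge and
$B-L$. The resulting symmetry forbids the top--up coupling and charged lepton flavor
violation, and it keeps the extra neutral scalars close in mass. With right-handed neutrinos
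as the only new fermions and no new CP phase, the model lies in the $68\%$ region of the 2026
average of all $R_{D^{(*)}}$ measurements. With one heavy vector-like quark added, it also
lies in the $68\%$ region of the more discrepant average that omits the preliminary BaBar
result, with $\Br(B_c\to\tau\nu)<30\%$. We show that the original flavor gauged model can
only lower $R_{D^{(*)}}$ and is excluded by $B_s$ mixing. The $b\to s\ell\bar\ell$ deficit is
reduced but not removed. Once two-loop operator mixing is included, $B\to X_s\gamma$ limits
the charged Higgs charm loop to $\Delta C_9\gtrsim-0.45$.
\end{abstract}

\section{Introduction}

The hints of lepton non-universality have changed a great deal since 2021. LHCb now finds
$R_K=0.949\pm0.047$ and $R_{K^*}=1.027\pm0.077$ at central $q^2$ \cite{LHCb}, as expected in
the Standard Model (SM). The muon anomalous magnetic moment also agrees with the SM,
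\begin{equation}
\Delta a_\mu=(38\pm63)\times10^{-11},
\end{equation}
see \cite{WP}. The sign of $\Delta a_e$ depends on which measurement of $\alpha$ is used
\cite{alpha}. Two deviations remain. $R_D$ and $R_{D^*}$ exceed the SM by $3.7\sigma$, or by
$2.0\sigma$ if a preliminary BaBar result is included \cite{Serao}. Fits to
$b\to s\mu\bar\mu$ prefer $\Delta C_9=-0.77\pm0.20$ \cite{Stangl}, although part of this
shift may be hadronic.

The Flavor Gauged Two-Higgs-Doublet Model (FG2HDM) of Chen, Wen, Xu and Zhang \cite{FG},
based on \cite{BGL}, uses a local $U(1)$ to remove the arbitrariness of the general
two-Higgs-doublet model (2HDM). It was reported to accommodate the 2021 values of
$R_{D^{(*)}}$, $R_{K^{(*)}}$ and $\Delta a_{e,\mu}$ at $2\sigma$. A refit of that model is
not possible. As shown in Appendix \ref{app:old}, its charged Higgs can only lower $R_D$ and
$R_{D^*}$, and its $Z'$ contributes at least $600$ times the SM amplitude to $B_s$ mixing.

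The most successful 2HDM explanations use no symmetry. They switch on a top--charm coupling
$\rho_{tc}$ and a tau coupling $\rho_{\tau\tau}$ \cite{CGK,Iguro22}. This fits
$R_{D^{(*)}}$ at $1\sigma$ and gives a negative $\Delta C_9$ through a charm loop
\cite{C9loop,Iguro23}; a global fit is given in \cite{Athron}. The dangerous couplings are
set to zero by hand. Above $200\GeV$, a large $\rho_{tc}$ also requires the two neutral
scalars to be degenerate within about $1\GeV$. Iguro \cite{Iguro23} noted that a $U(1)$ would
give this degeneracy, but that the simplest one is broken by $\rho_{tc}$ and
$\rho_{\tau\tau}$ themselves.

Several ingredients of a symmetric construction are known. A large $\rho_{tc}$ arises from
global \cite{Chiang} and local \cite{CDH} flavor symmetries. Its effect on $R_{D^{(*)}}$ was
studied in chiral $U(1)'$ models whose anomalies are cancelled by extra fermions \cite{Ko},
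and briefly in \cite{Bian}. The anomaly-free 2HDMs with SM fermions were catalogued in
\cite{Lund}. The Yukawa textures we arrive at are those of model M7b of that catalogue. To
our knowledge they have not been connected with $R_{D^{(*)}}$ before.

In this work we show that anomaly cancellation singles out these textures, and that they
reproduce the $1\sigma$ fit of the general 2HDM. Only four new parameters matter: a scalar
mass, $\tan\beta$, and the modulus and phase of $\rho_{tc}$. The couplings that are free in
the general 2HDM become predictions, which we test against data. We also apply the two-loop
mixing found in \cite{Jager} to the charged Higgs, and find that it limits $\Delta C_9$ to
about half of the value considered in \cite{Iguro23}.

Sec.~\ref{sec:model} defines the model and Sec.~\ref{sec:FA} derives the observables.
Numerical results are in Sec.~\ref{sec:num} and conclusions in Sec.~\ref{sec:con}. Proofs and
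loop functions are collected in Appendix \ref{app}.

\section{The Anomaly-Free Two-Higgs Doublet Model}
\label{sec:model}

Let the two doublets carry different charges under a gauged $U(1)_X$. After a rescaling and a
shift by hypercharge we have $X(\Phi_1)=1$ and $X(\Phi_2)=0$. We write
\begin{equation}
\tb=\tan\beta=v_2/v_1,\qquad \Tb=\tb+1/\tb,\qquad v^2=v_1^2+v_2^2 .
\end{equation}
The couplings of $\Phi_1$ are the ones enhanced at large $\tb$. We require the following.
\begin{itemize}
\item[(R1)] The terms $\bar Q_3\tilde\Phi_1c_R$ and $\bar L_\tau\Phi_1\tau_R$, which give
$b\to c\tau\nu$, are allowed.
\item[(R2)] The mass terms $\bar Q_3\tilde\Phi_2t_R$, $\bar Q_2\tilde\Phi_2c_R$ and
$\bar Q_3\Phi_2b_R$ are allowed.
\item[(R3)] $Q_1$ and $Q_2$ have a common charge $q$, as in the FG2HDM.
\item[(R4)] The electron and the muon have equal charges and get their masses from $\Phi_2$.
\end{itemize}

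\noindent\textbf{Proposition.} \emph{Suppose that (R1)--(R4) hold, that no quark is massless,
and that the SM fermions are the only chiral fermions with SM charges. Then the mixed gauge
anomalies cancel if and only if, up to relabelling,}
\begin{align}
X_Q&=(q,\,q,\,q-1), & X_{u_R}&=(q+1,\,q,\,q-1), & X_{d_R}&=(q-1,\,q,\,q-1),\nonumber\\
X_L&=(z,\,z,\,-3q), & X_{e_R}&=(z,\,z,\,-3q-1), & z&=\tfrac32-3q .
\label{eq:charges}
\end{align}
\emph{Three right-handed neutrinos with charges $(z,z,1-3q)$ then cancel the remaining
anomalies.}

\medskip
The proof is in Appendix \ref{app:charges}. A change of $q$ adds a multiple of $B-L$ and does
not affect the Yukawa textures.

\subsection{Scalar sector}

A singlet $S$ of charge $\frac12$ breaks $U(1)_X$ at a scale $v_S\gg v$. The coupling
$S^2\Phi_1^\dagger\Phi_2$ generates a soft mass $m_{12}^2$, which can be made real. Up to
terms suppressed by $m_{12}^2/v_S^2$, the low-energy potential is
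\begin{align}
V={}&m_{11}^2|\Phi_1|^2+m_{22}^2|\Phi_2|^2-m_{12}^2(\Phi_1^\dagger\Phi_2+h.c.)
+\tfrac12\lambda_1|\Phi_1|^4+\tfrac12\lambda_2|\Phi_2|^4\nonumber\\
&+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2 .
\end{align}
With $s=\sin\beta$, $c=\cos\beta$ and $\lambda_{34}=\lambda_3+\lambda_4$, one finds
$m_A^2=m_{12}^2/(sc)$, $m_{H^+}^2=m_A^2-\lambda_4v^2/2$ and
\begin{equation}
\mathcal M^2_{\rm even}=m_A^2\begin{pmatrix}s^2&-sc\\-sc&c^2\end{pmatrix}
+v^2\begin{pmatrix}\lambda_1c^2&\lambda_{34}sc\\ \lambda_{34}sc&\lambda_2s^2\end{pmatrix}.
\end{equation}
The boson $h$ is SM-like when $(c,s)$ is an eigenvector, and then
$m_h^2=v^2(\lambda_{34}c^2+\lambda_2s^2)$. Subtracting this from the trace gives
\begin{equation}
m_H^2-m_A^2=(\lambda_1-\lambda_{34})\,v^2\cos^2\beta .
\label{eq:split}
\end{equation}
The splitting is suppressed by $1/\tb^2$ because the symmetry forbids $\lambda_5$. For
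$\tb=14$ and $m_A=300\GeV$ it is $m_H-m_A=0.5\,(\lambda_1-\lambda_{34})\GeV$.

From now on we take $\lambda_1=\lambda_2=\lambda_3=m_h^2/v^2$ and $\lambda_4=0$, the
maximally symmetric point of \cite{Dev}. The potential is then bounded below and $h$ has SM
tree-level couplings to fermions and gauge bosons. The states $H$, $A$ and $H^\pm$ share one
mass $m$, so the oblique parameters $S$ and $T$ vanish at leading order.

\subsection{Yukawa interaction}

\subsubsection*{Textures and couplings}

The Yukawa Lagrangian is
\begin{equation}
-\mathcal L_Y=\sum_{a=1,2}\left(\bar Q\,Y_a^u\tilde\Phi_a u_R+\bar Q\,Y_a^d\Phi_a d_R
+\bar L\,Y_a^\ell\Phi_a e_R\right)+h.c.
\end{equation}
The charges (\ref{eq:charges}) allow the following entries, where $1$ or $2$ names the
doublet that appears:
\begin{equation}
M_u\sim\begin{pmatrix}1&2&\cdot\\1&2&\cdot\\\cdot&1&2\end{pmatrix},\qquad
M_d\sim\begin{pmatrix}1&2&1\\1&2&1\\2&\cdot&2\end{pmatrix},\qquad
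M_\ell\sim\begin{pmatrix}2&2&\cdot\\2&2&\cdot\\\cdot&\cdot&1\end{pmatrix}.
\label{eq:texture}
\end{equation}
The new scalars form the doublet $s\Phi_1-c\Phi_2=(H^+,\phi)^T$, with $\phi=(H+iA)/\sqrt2$.
In the mass basis,
\begin{align}
-\mathcal L={}&\phi^*\bar u_L\rho_uu_R+\phi\,(\bar d_L\rho_dd_R+\bar\ell_L\rho_\ell\ell_R)
\nonumber\\
&+H^+\left[\bar u(V\rho_dP_R-\rho_u^\dagger VP_L)d+\bar\nu\rho_\ell P_R\ell\right]+h.c.,
\label{eq:L}\\
\rho_f={}&\frac{\sqrt2}{v}\left(\Tb M_f^{(1)}-M_f/\tb\right).
\end{align}
Here $V$ is the CKM matrix and $M_f^{(1)}$ is the part of $M_f$ due to $\Phi_1$. We define
$y_f=\sqrt2m_f/v$.

\subsubsection*{Leptons}

The $e$--$\mu$ block involves only one doublet, so
\begin{equation}
\rho_\ell={\rm diag}\left(-y_e/\tb,\;-y_\mu/\tb,\;y_\tau\tb\right).
\end{equation}
Neutrino masses arise from a seesaw with an invertible, block-diagonal Dirac matrix. For
$q=\frac5{12}$ the $\nu_R$ have charges $(\frac14,\frac14,-\frac14)$. Every Majorana entry is
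then allowed, directly or through $S$, so any masses and mixings can be obtained.

\subsubsection*{Up-type quarks}

A rotation of $Q_{1,2}$ removes $(M_u)_{12}$. The entry $(M_u)_{31}$ is forbidden, so a
top--up coupling arises only by mixing, $|\rho_{tu}/\rho_{tc}|\simeq|(M_u)_{21}|/m_c$. This
is negligible when the first column is of order $m_u$, and we set $(M_u)_{21}=0$.

Let a superscript $0$ denote gauge eigenstates, and put
$(M_u)_{32}=m_t\sin\theta\,e^{i\varphi}$ and $(M_u)_{33}=m_t\cos\theta$. To first order in
$m_c/m_t$,
\begin{equation}
c_R^0=\cos\theta\,c_R+\sin\theta\,e^{-i\varphi}t_R,\qquad
\bar t_L^{\,0}=\bar t_L-\frac{m_c}{m_t}\tan\theta\,e^{-i\varphi}\,\bar c_L .
\end{equation}
Inserting these in $(M_u)_{32}\,\bar t_L^{\,0}c_R^0$ gives
\begin{align}
\rho_{tc}&=y_t\Tb\sin\theta\cos\theta\,e^{i\varphi}, &
\rho_{tt}&=y_t\xi_t,\quad \xi_t\equiv\Tb\sin^2\theta-1/\tb,\nonumber\\
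\rho_{cc}&=-y_c(\Tb\sin^2\theta+1/\tb), &
\rho_{ct}&=-y_c\Tb\sin^2\theta\tan\theta\,e^{-i\varphi}.
\label{eq:rhou}
\end{align}
At fixed $\rho_{tc}$ and large $\tb$ we have $\theta\propto1/\tb$, and the other three
couplings vanish. This is the pattern assumed in \cite{Iguro22,Iguro23}.

\subsubsection*{Down-type quarks}

The selection rules give $M_d^{(1)}=X_QM_d-M_dX_{d_R}$. In the mass basis
$X_Q=q-P$, with $P_{ij}=V_{ti}^*V_{tj}$ up to $\mathcal O(\theta m_c/m_t)$. Also
$X_{d_R}=q-1+rr^\dagger$, where the unit vector $r$ is the direction of $s_R^0$. Hence
\begin{equation}
(M_d^{(1)})_{ij}=m_i\delta_{ij}-V_{ti}^*V_{tj}m_j-m_ir_ir_j^*,\qquad
\sum_jV_{tj}m_jr_j=0 .
\end{equation}
The second equation expresses the single zero of $M_d$ in (\ref{eq:texture}). It can be
solved for any masses and CKM matrix, and it leaves $r_d/r_s$ free. We take $r_d=0$, which
gives, for $k=d,s$,
\begin{align}
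\rho_{kb}&\simeq-\Tb y_bV_{tk}^*V_{tb}, & \rho_{bd}&=-\Tb y_dV_{tb}^*V_{td}, &
\rho_{bs}&=\mathcal O(\Tb y_s|V_{ts}|^3),\nonumber\\
\rho_{ds}&=-\Tb y_sV_{td}^*V_{ts}, & \rho_{sd}&=-\Tb y_dV_{ts}^*V_{td},\nonumber\\
(V\rho_d)_{cb}&\simeq\tb y_bV_{cb}, & (V\rho_d)_{tb}&=-y_bV_{tb}/\tb .
\label{eq:rhod}
\end{align}
We call this the \emph{minimal version}.

The \emph{extended version} adds a heavy vector-like down quark $D$ of charge $q$ and a
singlet $S'$ of charge $1$. They do not affect the anomalies. Integrating out $D$ from the
couplings $\bar Q_{1,2}\Phi_2D_R$ and $\bar D_LS'b_R$ generates $\bar Q_{1,2}\Phi_2b_R$, so
$V_{cb}$ and $V_{ub}$ can come from $\Phi_2$. If the two sources have similar couplings,
$\Phi_2$ dominates by a factor $\tb$. We take the limit in which it is the only source. Then
$\rho_d=-{\rm diag}(y_d,y_s,y_b)/\tb+\mathcal O(\Tb y_d)$, while $\rho_u$ and $\rho_\ell$ are
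unchanged.

\subsection{Gauge interaction}

The $Z'$ couples identically to $e$ and $\mu$, and its $\bar s_Lb_L$ coupling has size
$g'|V_{ts}V_{tb}|$. The SM coefficient of $(V_{ts}^*V_{tb})^2(\bar s\gamma_\mu P_Lb)^2$ is
\begin{equation}
K=\frac{G_F^2m_W^2}{4\pi^2}S_0=5.1\times10^{-8}\GeV^{-2},
\label{eq:K}
\end{equation}
with $S_0=2.31$. The $Z'$ adds $g'^2/(2m_{Z'}^2)$ to it. Since $m_{Z'}$ comes from $v_S$, we
are free to take $m_{Z'}/g'\geq100\,$TeV. The correction is then at most $10^{-3}$, and we
neglect the $Z'$ below.

\section{Flavor Anomalies and Related Observables}
\label{sec:FA}

Numerical coefficients in this section are for $m=300\GeV$ and the inputs of
Sec.~\ref{sec:inputs}.

\subsection{$R_{D^{(*)}}$ and $H^+$}

We normalize the effective Hamiltonian as
\begin{equation}
\mathcal H=2\sqrt2G_FV_{cb}\left[(\bar c\gamma^\mu P_Lb)(\bar\tau\gamma_\mu P_L\nu)
+\bar c\,(C_{S_L}P_L+C_{S_R}P_R)\,b\;(\bar\tau P_L\nu)\right].
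\end{equation}
Tree-level $H^+$ exchange in (\ref{eq:L}) gives, at the scale $m_b$,
\begin{equation}
C_{S_L}=\eta\,\frac{v^2(\rho_u^\dagger V)_{cb}\,\rho_{\tau\tau}}{2V_{cb}m^2},\qquad
C_{S_R}=-\eta\,\frac{v^2(V\rho_d)_{cb}\,\rho_{\tau\tau}}{2V_{cb}m^2},
\label{eq:CS}
\end{equation}
where $\eta=m_b(m_b)/m_b(m)=1.6$. In our model
\begin{equation}
C_{S_L}=0.1314\;\tb\,\rho_{tc}^* ,
\end{equation}
and $|C_{S_R}|<2\times10^{-3}$ at the points used below. With $C_\pm=C_{S_L}\pm C_{S_R}$, the
observables are \cite{IKW}
\begin{align}
R_D/R_D^{\rm SM}&=1+1.49\,{\rm Re}\,C_++1.01|C_+|^2,\nonumber\\
R_{D^*}/R_{D^*}^{\rm SM}&=1-0.11\,{\rm Re}\,C_-+0.04|C_-|^2,\nonumber\\
P_\tau^D&=0.331\left(1+4.50\,{\rm Re}\,C_++3.04|C_+|^2\right)R_D^{\rm SM}/R_D,\nonumber\\
\Br(B_c\to\tau\nu)&=0.022\,|1-4.35\,C_-|^2 ,
\label{eq:RD}
\end{align}
where $P_\tau^D$ is the $\tau$ polarization in $B\to D\tau\nu$.

A small positive $C_{S_L}$ raises $R_D$. To raise $R_{D^*}$ as well, a large phase is needed.
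In the minimal version this phase is restricted, because $H^+$ couples to both
$\bar c_Rb_L$ and $\bar c_Lb_R$. The $b$--$H^+$ loop gives a charm chromo-electric dipole
moment, which we estimate as
\begin{equation}
|\tilde d_c|\simeq\frac{|(V\rho_d)_{cb}\,{\rm Im}\,\rho_{tc}|}{16\pi^2}\frac{m_b}{m^2}
\left(\ln\frac{m^2}{m_b^2}-\frac32\right)
\approx2\times10^{-22}\,{\rm cm}\times|{\rm Im}\,C_{S_L}| .
\label{eq:EDM}
\end{equation}
The bound $|\tilde d_c|\lesssim10^{-22}\,$cm of \cite{Sala} becomes
$0.6\times10^{-22}\,$cm with the neutron limit of \cite{nEDM}. Thus
$|{\rm Im}\,C_{S_L}|\lesssim0.3$, with a hadronic uncertainty of about a factor two. In the
extended version $(V\rho_d)_{cb}$ is smaller by $1/\tb^2$ and the restriction disappears.

\subsection{$R_{K^{(*)}}$, $C_9$ and $B\to X_s\gamma$}

The charged Higgs also generates
\begin{equation}
\mathcal H=2\sqrt2G_FV_{cb}V_{cs}^*\;C_4\,(\bar cP_Lb)(\bar sP_Rc),\qquad
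C_4(m)=\kappa\equiv\frac{v^2|\rho_{tc}|^2}{2m^2},
\end{equation}
where the small $\rho_{cc}$ is neglected. Closing the charm loop on a photon shifts $C_9$
equally for $e$ and $\mu$, so $R_{K^{(*)}}$ keep their SM values.

The same operator mixes into the dipole coefficient $C_7^{\rm eff}$ at two loops, with
anomalous dimension $224/81$. J\"ager, Kirk, Lenz and Leslie \cite{Jager} computed this and
pointed out its importance for $B\to X_s\gamma$. Their leading-logarithmic result at
$4.2\GeV$ is
\begin{equation}
(C_4,\;\Delta C_7^{\rm eff},\;\Delta C_9)=(1.91,\;-0.13,\;-1.91)\;C_4(m_W).
\label{eq:Jager}
\end{equation}
In Appendix \ref{app:loops} we add the matching at $m$ and the running down to $m_W$. The
result is
\begin{equation}
\Delta C_7^{\rm eff}=-0.24\,\kappa-0.08\,\xi_t/\tb-0.01\,\xi_t^2,\qquad
\Delta C_9=-2.9\,\kappa .
\label{eq:C7C9}
\end{equation}
The one-loop non-logarithmic terms change the last coefficient to $-3.7$ at $q^2=4\GeV^2$. We
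use this larger value. About three quarters of the $\kappa$ term in $\Delta C_7^{\rm eff}$
comes from the two-loop mixing, which is absent from the one-loop expression quoted in
\cite{Athron}.

The radiative rate is $\Br/\Br_{\rm SM}\simeq1-4.0\,\Delta C_7^{\rm eff}$. The measured
$(3.49\pm0.19)\times10^{-4}$ and the predicted $(3.54\pm0.14)\times10^{-4}$ \cite{Misiak26}
have the ratio $0.986\pm0.066$. At large $\tb$ we therefore find, at $2\sigma$,
\begin{equation}
\kappa\lesssim0.12,\qquad \Delta C_9\gtrsim-0.45 .
\label{eq:bound}
\end{equation}
This bound has leading-logarithmic accuracy and depends only logarithmically on $m$. It also
holds in the general 2HDM, unless another dipole contribution such as
$\rho_{tt}\rho_{bb}$ cancels the charm loop. The value $\Delta C_9=-0.95$ considered in
\cite{Iguro23} would raise the rate by about $25\%$.

\subsection{$(g-2)_\ell$}

The couplings of $e$ and $\mu$ are suppressed by $1/\tb$, so one-loop effects are negligible.
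The two-loop Barr--Zee diagrams carry the factor
$\alpha m_\mu^2/(4\pi^3v^2)=1.1\times10^{-11}$. None is enhanced by $\tb$, since
$\rho_{\mu\mu}\rho_{\tau\tau}=-y_\mu y_\tau$. Hence $\Delta a_\mu$ is at most of order
$10^{-11}$, far below the present error. The shift in $a_e$ is smaller by $m_e^2/m_\mu^2$.

\subsection{Meson mixing and $B_s\to\mu\bar\mu$}

The $W$--$H^+$ top box and the $H^+$--$H^+$ charm box give
\begin{equation}
\frac{\Delta M_s}{\Delta M_s^{\rm SM}}\simeq1+0.36\,\xi_t^2+\frac{|\rho_{tc}|^4}{128\pi^2m^2K}
=1+0.36\,\xi_t^2+0.17\,|\rho_{tc}|^4 .
\end{equation}
Both have the CKM phase of the SM top box, whatever $\varphi$ is. The same factor multiplies
$B_d$ mixing and the top part of $\epsilon_K$.

For $m_H=m_A$, tree-level $\phi$ exchange produces only left-right operators, with
coefficients $\rho_{ij}\rho_{ji}^*/m^2$. Their matrix elements, including running, exceed the
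SM one by about $3$ for $B$ mesons and $120$ for kaons \cite{BJU}. By (\ref{eq:rhod}), the
relative corrections in the minimal version are
\begin{equation}
B_d:\ \ \frac{3\,\Tb^2y_by_d}{m^2K},\qquad K:\ \ \frac{120\,\Tb^2y_sy_d}{m^2K}.
\end{equation}
Both are about $0.2\%$ at $\tb=4$, and the $B_s$ correction is smaller. A nonzero $r_d$ adds
a kaon coefficient $\Tb^2y_sy_dr_d^2/m^2$. For a generic phase, keeping it below $10\%$ of
$\epsilon_K$ requires $|r_d|\lesssim10^{-2}/\Tb$.

In the minimal version $\phi$ exchange also gives
\begin{equation}
\mathcal L_{\rm eff}=\frac{\rho_{sb}\rho_{\mu\mu}}{m^2}(\bar sP_Rb)(\bar\mu P_L\mu),\qquad
\rho_{sb}\rho_{\mu\mu}=\frac{\Tb}{\tb}\,y_by_\mu V_{ts}^*V_{tb}.
\end{equation}
Its pseudoscalar part interferes constructively with $C_{10}^{\rm SM}=-4.19$. Including the
$Z$ penguin,
\begin{equation}
\frac{\Br(B_s\to\mu\bar\mu)}{\Br_{\rm SM}}\simeq(1+\delta+0.17\,\xi_t^2)^2+\delta^2,\qquad
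\delta=\frac{\Tb}{\tb}\,\frac{\pi m_{B_s}^2}{\alpha m^2|C_{10}^{\rm SM}|}
=0.031\,\frac{\Tb}{\tb}.
\end{equation}
In the extended version these tree-level effects are negligible for $r_d=0$.

\section{Numerical Analysis}
\label{sec:num}

\subsection{Data and inputs}
\label{sec:inputs}

We use the ICHEP 2026 HFLAV averages as reconstructed in \cite{Serao},
\begin{align}
\text{all data:}\quad&R_D=0.3369\pm0.0223, & R_{D^*}&=0.2619\pm0.0095,\nonumber\\
\text{nominal:}\quad&R_D=0.3590\pm0.0240, & R_{D^*}&=0.2798\pm0.0107 .
\end{align}
The nominal average omits the preliminary BaBar semileptonic-tag result. That result
disagrees with the earlier BaBar measurement, so we consider both averages.

The SM values are $R_D=0.296\pm0.004$ and $R_{D^*}=0.254\pm0.005$, and we add their errors in
quadrature. We fix the correlation of each total covariance so that it reproduces the SM
tension quoted in \cite{Serao}, which is $2.00\sigma$ and $3.73\sigma$ respectively. This
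gives $-0.44$ and $-0.33$. The $68\%$ region is $\chi^2<2.30$.

The other inputs are $v=246.2\GeV$, $|V_{cb}|=0.041$, $m_b(m_b)=4.18\GeV$,
$m_t(m_t)=163\GeV$ and $\alpha(m_W)=1/128$. At $300\GeV$ we use $y_t=0.89$, $y_b=0.015$,
$y_\tau=0.0100$, $y_c=3.3\times10^{-3}$, $y_s=2.8\times10^{-4}$ and $y_d=1.4\times10^{-5}$.

\subsection{Benchmark results}

Table \ref{tab} gives one point for each version. Every entry follows by direct substitution
in the formulas above, and no scan or simulation is involved.

\begin{table}[t]
\centering
\caption{Two benchmark points with $m=300\GeV$. The $B_s$ ratios in the last column use
$\Delta M_s=17.77\,{\rm ps}^{-1}$ and $\Br(B_s\to\mu\bar\mu)=(3.34\pm0.27)\times10^{-9}$
\cite{PDG}, with SM values $18.2^{+0.6}_{-0.8}\,{\rm ps}^{-1}$ (as quoted in \cite{Athron})
and $(3.66\pm0.14)\times10^{-9}$ \cite{Beneke}.}
\label{tab}
\medskip
\begin{tabular}{lcccc}
\hline\hline
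 & A (minimal) & B (extended) & SM & Data\\
\hline
$\tan\beta$ & $4$ & $14$ & & \\
$|\rho_{tc}|,\ \varphi$ & $0.25,\ 0$ & $0.40,\ 108^\circ$ & & \\
$\xi_t$ & $-0.231$ & $-0.057$ & & \\
$\kappa$ & $0.021$ & $0.054$ & & \\
$C_{S_L}$ & $0.131$ & $-0.227-0.700\,i$ & $0$ & \\
\hline
$R_D$ & $0.359$ & $0.358$ & $0.296$ & \\
$R_{D^*}$ & $0.2505$ & $0.266$ & $0.254$ & \\
$\chi^2$ (all data) & $\mathbf{1.5}$ & $\mathbf{1.6}$ & $6.2$ & \\
$\chi^2$ (nominal) & $6.9$ & $\mathbf{1.6}$ & $17.1$ & \\
$\Br(B_c\to\tau\nu)$ & $0.4\%$ & $29\%$ & $2.2\%$ & $<30\%$ \cite{Alonso}\\
$P_\tau^D$ & $0.45$ & $0.44$ & $0.33$ & \\
\hline
$\Delta C_9$ & $-0.08$ & $-0.20$ & $0$ & $-0.77\pm0.20$\\
$\Br(B\to X_s\gamma)/{\rm SM}$ & $1.00$ & $1.05$ & $1$ & $0.99\pm0.07$\\
$\Delta M_s/{\rm SM}$ & $1.02$ & $1.01$ & $1$ & $0.98\pm0.04$\\
$\Br(B_s\to\mu\bar\mu)/{\rm SM}$ & $1.09$ & $1.00$ & $1$ & $0.91\pm0.08$\\
\hline
\end{tabular}
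\end{table}

Among the constraints, the largest pull is $B_s\to\mu\bar\mu$ at point A. It is $2.1\sigma$,
compared with $1.1\sigma$ in the SM. The SM value quoted uses the inclusive $|V_{cb}|$. With
the average $|V_{cb}|=0.0411\pm0.0012$ \cite{PDG} the pull falls to $1.3\sigma$. At both
points $C_4(m_b)=2.3\,\kappa<0.13$, well inside the range $[-0.6,1.1]$ allowed by
$\Delta\Gamma_s$ and $\tau_{B_s}/\tau_{B_d}$ \cite{Jager}. We do not use exclusive
$b\to c\bar cs$ modes, for which no controlled calculation exists.

For direct searches we rely on published analyses and on rate estimates, not on a recast. The
couplings $\rho_{tc}$ and $\rho_{\tau\tau}$ were examined in \cite{Iguro22,Iguro23}. There,
$\tau\nu$ resonance searches leave $m_{H^+}<400\GeV$ open, and dijet searches reach only
$|\rho_{tc}|$ well above our values. Same-sign top production cancels between degenerate $H$
and $A$ \cite{Hou}.

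The new feature here is $\rho_{tt}\neq0$, which opens two channels. Let
$p=(1-m_t^2/m^2)^2=0.45$, with the top pole mass. The first channel is $gg\to H,A\to\tau\tau$.
A SM-like scalar of $300\GeV$ has a gluon-fusion cross section of about $10\,$pb at
$13\,$TeV \cite{YR4}. At leading order the pseudoscalar one is three times larger. Thus
\begin{equation}
\sigma\cdot\Br(\tau\tau)\approx40\,{\rm pb}\times
\frac{\xi_t^2\,\rho_{\tau\tau}^2}{\rho_{\tau\tau}^2+3p|\rho_{tc}|^2}
=0.04\,{\rm pb\ (A)},\quad0.01\,{\rm pb\ (B)} .
\end{equation}
The limits at this mass are of order $0.1\,$pb \cite{tautau}. The second channel is
$c\bar b\to H^+\to t\bar b$. Its rate is set by $|\rho_{tc}|\sqrt{\Br(t\bar b)}$, where
$\Br(t\bar b)\simeq p\rho_{tt}^2/(|\rho_{tc}|^2+p\rho_{tt}^2)$. This combination is $0.12$ at
A and $0.03$ at B, while the strongest CMS limit on $\rho_{tc}$ is about $0.15$ \cite{CMStb}.
Point A is therefore close to the present sensitivity in both channels.

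Our findings are the following.
\begin{itemize}
\item The minimal version fits the average of all $R_{D^{(*)}}$ data within $1\sigma$, with
no new CP phase. It lowers $\chi^2$ for the nominal average from $17.1$ to $6.9$.
\item The extended version fits both averages within $1\sigma$ at a single point. It does so
under the strict $30\%$ bound on $B_c\to\tau\nu$, rather than the $60$--$70\%$ allowed in
\cite{IKW,Athron}.
\item $R_{K^{(*)}}$ and $a_\mu$ stay at their SM values, in agreement with the data.
\item The model falls short of $\Delta C_9\simeq-0.8$. By (\ref{eq:bound}), so does the
general 2HDM with only $\rho_{tc}$ and $\rho_{\tau\tau}$.
\end{itemize}

\section{Conclusion and Outlook}
\label{sec:con}

We have shown that the charged Higgs explanation of $R_{D^{(*)}}$ can follow from an
anomaly-free gauge symmetry. Under (R1)--(R4) this symmetry is unique up to hypercharge and
$B-L$. When the tau is the only charged lepton coupled to $\Phi_1$, anomaly cancellation
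forces one light quark of each type to couple to $\Phi_1$ as well. This separates $u_R$ from
$c_R$ and removes the top--up coupling. The same symmetry suppresses $\rho_{cc}$,
$\rho_{ct}$, $\rho_{bb}$ and the $H$--$A$ splitting. The fit to $R_{D^{(*)}}$ reaches
$1\sigma$, and the $B_s$ mixing constraint that excludes the original FG2HDM is satisfied.

Some choices are not enforced by the symmetry. These are Higgs alignment, the hierarchy
$m\ll v_S$, the smallness of $r_d$ and $(M_u)_{21}$, and the origin of $V_{cb}$ in the
extended version.

Both points predict $P_\tau^D\simeq0.45$. The minimal version predicts that
$\Br(B_s\to\mu\bar\mu)$ exceeds the SM by at least $6\%\times(300\GeV/m)^2$. The extended
point predicts a $B_c\to\tau\nu$ rate thirteen times the SM one. Low-mass searches in
$b\tau\nu$ \cite{Blanke} and $t\tau\bar\tau$ \cite{Iguro23} would test both directly. A full
collider recast, including the recent ATLAS $\tau\nu$ search with $b$ jets \cite{ATLASLQ},
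remains to be done.

\appendix
\section{Details of the derivations}
\label{app}

\subsection{Charges of the flavor gauge symmetry}
\label{app:charges}

A Yukawa term between fields of charges $x_L$ and $x_R$ can contain $\Phi_2$ only if
$x_R=x_L$. It can contain $\Phi_1$ only if $x_R=x_L+\sigma_f$, where $\sigma_u=1$ and
$\sigma_d=\sigma_\ell=-1$. If $\det M_f\neq0$, some term of the determinant is nonzero. It
pairs every left-handed field with a right-handed one through an allowed coupling. The number
of $\Phi_1$ pairs is $n_f=\sigma_f\sum(x_R-x_L)$, which does not depend on the pairing.

For the electric charge $Q=T_3+Y$ we have
${\rm Tr}\,XQ^2={\rm Tr}\,XT_3^2+{\rm Tr}\,XY^2$ and ${\rm Tr}\,X^2Q={\rm Tr}\,X^2Y$. We may
therefore replace $Y$ by $Q$ in the anomaly conditions. The $\Phi_2$ pairs then drop out of
all but the $SU(2)$ condition:
\begin{align}
SU(3)^2X:&\quad n_d-n_u=0,\label{eq:a1}\\
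Q^2X:&\quad -\tfrac43n_u+\tfrac13n_d+n_\ell=0,\label{eq:a2}\\
QX^2:&\quad 2\sum_u(2x_L+1)+\sum_d(2x_L-1)+\sum_\ell(2x_L-1)=0,\label{eq:a3}\\
SU(2)^2X:&\quad 3\,{\rm Tr}X_Q+{\rm Tr}X_L=0 .\label{eq:a4}
\end{align}
The sums in (\ref{eq:a3}) run over the $\Phi_1$ pairs. The first two equations say that
$n_u=n_d=n_\ell$.

By (R2) and (R3), $X(c_R)=q$. By (R1), $X(Q_3)=q-1$, and (R2) then gives
$X(t_R)=X(b_R)=q-1$. By (R1) and (R4), $n_\ell=1$, so $n_u=n_d=1$.

The equation $n_u=1$ reads $X(u_R)=q+1$. The equation $n_d=1$ reads $X(d_R)+X(s_R)=2q-1$.
Each column of $M_d$ must contain an allowed entry, so both charges lie in
$\{q,q-1,q-2\}$. They are therefore $q-1$ and $q$.

We may now take the $\Phi_1$ pairs to be $(Q_1,u_R)$, $(Q_1,d_R)$ and $(L_\tau,\tau_R)$.
Eq.~(\ref{eq:a3}) gives $X(L_\tau)=-3q$, and (\ref{eq:a4}) gives $z=\frac32-3q$. This is
(\ref{eq:charges}). Conversely, these charges satisfy (\ref{eq:a1})--(\ref{eq:a4}).

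Finally add the $\nu_R$, and put $w=-3q$. Only the pairs $u$, $d$, $\tau$ and $\nu_\tau$ are
chiral under $X$. They give ${\rm Tr}X=3(-1+1)+(1-1)=0$ and
\begin{equation}
{\rm Tr}X^3=3\left[2q^3-(q+1)^3-(q-1)^3\right]+\left[2w^3-(w+1)^3-(w-1)^3\right]
=-18q-6w=0 .
\end{equation}
This proves the Proposition. Model M7b of \cite{Lund} is obtained at $q=\frac49$ by adding
$\frac16(L_e-L_\mu)$. It needs no $\nu_R$, but its $Z'$ distinguishes $e$ from $\mu$. Our
low-energy results apply to it as well when the $Z'$ is heavy.

\subsection{Loop functions and running}
\label{app:loops}

We use the standard one-loop 2HDM results, given for general couplings in \cite{CKG}. Let
$x=m_t^2/m_W^2=4.11$ and $y=m_t^2/m^2=0.295$. The $W$--$H^+$ box and the $Z$ penguin shift
$S_0=2.31$ and $Y_0=0.94$ by
\begin{align}
\Delta S&=\frac{xy\,\xi_t^2}{4}\left[\frac{(2x-8y)\ln y}{(1-y)^2(y-x)}
+\frac{6x\ln x}{(1-x)^2(y-x)}-\frac{8-2x}{(1-x)(1-y)}\right]=0.83\,\xi_t^2,\nonumber\\
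\Delta Y&=\frac{xy\,\xi_t^2}{8}\left[\frac1{y-1}-\frac{\ln y}{(y-1)^2}\right]=0.16\,\xi_t^2 .
\end{align}
The top loop gives
$\Delta C_{7,8}(m)=\frac13\xi_t^2F_{7,8}^{(1)}+(\xi_t/\tb)F_{7,8}^{(2)}$, with
\begin{align}
F_7^{(1)}&=\frac{y(7-5y-8y^2)}{24(y-1)^3}+\frac{y^2(3y-2)\ln y}{4(y-1)^4}, &
F_7^{(2)}&=\frac{y(3-5y)}{12(y-1)^2}+\frac{y(3y-2)\ln y}{6(y-1)^3},\nonumber\\
F_8^{(1)}&=\frac{y(2+5y-y^2)}{8(y-1)^3}-\frac{3y^2\ln y}{4(y-1)^4}, &
F_8^{(2)}&=\frac{y(3-y)}{4(y-1)^2}-\frac{y\ln y}{2(y-1)^3}.
\end{align}
The charm loop is the limit $y\to0$ of the first term, with $\xi_t^2y\to\kappa$. It gives
$\Delta C_7(m)=-7\kappa/72$ and $\Delta C_8(m)=-\kappa/12$.

We take $\alpha_s=0.101$, $0.120$ and $0.224$ at $m$, $m_W$ and $4.2\GeV$, and use five-flavor
exponents. With $a=0.101/0.224$, the dipole coefficients evolve as
\begin{equation}
\Delta C_7^{\rm eff}=a^{16/23}\Delta C_7+\tfrac83\left(a^{14/23}-a^{16/23}\right)\Delta C_8
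=0.57\,\Delta C_7+0.11\,\Delta C_8 .
\end{equation}
This gives the top terms in (\ref{eq:C7C9}) and a charm term $-0.065\kappa$.

The four-quark coefficient runs to $C_4(m_W)=(0.120/0.101)^{24/23}\kappa=1.20\kappa$. By
(\ref{eq:Jager}) it contributes $-0.156\kappa$ to $C_7^{\rm eff}$ and $-2.29\kappa$ to $C_9$.
Between $m$ and $m_W$ we use the mean values $\bar C_4=1.1\kappa$ and $\bar\alpha_s=0.11$:
\begin{equation}
\delta C_7=-\frac{\bar\alpha_s}{4\pi}\frac{224}{81}\bar C_4\ln\frac m{m_W}=-0.035\kappa,\qquad
\delta C_9=-\frac49\bar C_4\ln\frac m{m_W}=-0.64\kappa .
\end{equation}
The first of these becomes $-0.021\kappa$ at $4.2\GeV$. The sums are $-0.24\kappa$ and
$-2.9\kappa$.

The non-logarithmic terms in $C_9$ are the matching constant $19\kappa/54$ and the matrix
element $-(h/2+2/9)\,C_4(m_b)$, where $h$ is the charm-loop function of \cite{Jager}. At
$q^2=4\GeV^2$ and $m_c=1.67\GeV$ one has $h=0.53$, and the two terms add $-0.76\kappa$.

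For the rate we use $10^4\,\Br=3.36-8.22\,\Delta C_7-1.99\,\Delta C_8$, with coefficients at
$160\GeV$ \cite{Misiak15}. Dividing $8.22/3.36$ by the running factor $0.61$ gives the slope
$-4.0$ in $\Delta C_7^{\rm eff}$.

\subsection{The original FG2HDM}
\label{app:old}

In \cite{FG} there is no singlet. Let $\Delta$ be the charge difference of the two doublets.
The Yukawa texture makes the charge of $Q_3$ differ from that of $Q_{1,2}$ by the same
amount. The condition for no $Z$--$Z'$ mixing imposed there gives
$m_{Z'}=g'v|\Delta|\sin\beta\cos\beta$, so $g'/m_{Z'}$ is not a free parameter. In the regime
$m_{Z'}\gg m_B$ assumed there, the $Z'$ contribution to $B_s$ mixing relative to the SM is
\begin{equation}
\frac{g'^2\Delta^2}{2m_{Z'}^2K}=\frac{2}{v^2K\sin^22\beta}>600 .
\end{equation}
This holds for all charges and all $g'$.

The coupling matrices of \cite{FG} give $(V\rho_d)_{cb}=-\tb y_bV_{cb}$,
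$(\rho_u^\dagger V)_{cb}=-\tb y_cV_{cb}$ and $\rho_{\tau\tau}=-\tb y_\tau$. The
flavor-changing part of $\rho_d$ drops out because $\sum_iV_{ci}V_{ti}^*=0$.
Eq.~(\ref{eq:CS}) then gives
\begin{equation}
C_{S_L}=\frac{m_cm_\tau\tb^2}{m_{H^+}^2},\qquad C_{S_R}=-\frac{m_bm_\tau\tb^2}{m_{H^+}^2},
\end{equation}
which differ from the Wilson coefficients printed in \cite{FG}. Hence $C_-\geq0$, and
$C_+=-0.64\,C_-$ for $m_c(m_b)=0.92\GeV$. Even the trivial condition
$\Br(B_c\to\tau\nu)\leq1$ requires $C_-\leq1.78$, and so $C_+\geq-1.14$. By (\ref{eq:RD}),
raising $R_{D^*}$ needs $C_->2.75$ and raising $R_D$ needs $C_+<-1.47$. Neither ratio can
therefore exceed its SM value.

\end{document}
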